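\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A short proof of the Berry--Esseen bounds\\ for generalized $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhang's Berry--Esseen bounds for generalized $U$-statistics whose kernel has a finite fourth moment. The rate is $n^{-1/2}$ when the principal support graphs are connected. It is $n^{-1}$ when they are strongly connected and the kernel depends on the edge variables only. Both rates come from a single computation, in which connectivity enters through one inequality about two overlapping graphs.

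\smallskip\noindent\textbf{MSC:} Primary 60F05; secondary 05C80.
\end{abstract}

\section{Introduction}

Attach i.i.d.\ random variables $X_i\in\mathcal X$ to the vertices of the complete graph on $[n]=\{1,\dots,n\}$ and, independently of these, i.i.d.\ random variables $Y_{i,j}=Y_{j,i}\in\mathcal Y$ to its edges. Fix $1\leq k\leq n$ and a measurable kernel $f:\mathcal X^k\times\mathcal Y^{k(k-1)/2}\to\R$. For a $k$-element set $\alpha=\{i_1,\dots,i_k\}\subset[n]$, put
\[
f(\alpha)=f(X_{i_1},\dots,X_{i_k};Y_{i_1,i_2},\dots,Y_{i_{k-1},i_k}).
\]
The kernel is always assumed to be symmetric, which means that the order in which $\alpha$ is listed does not matter. The associated \emph{generalized $U$-statistic} is
\[
S_{n,k}(f)=\sum_{\alpha\subset[n],\ |\alpha|=k}f(\alpha).
\]

Subgraph counts in random graphs are the standard examples. \citet{JN} expanded $f$ into orthogonal terms indexed by graphs. They proved asymptotic normality when the graphs of smallest order in this expansion, the principal support graphs, are connected. \citet{Zh} found the rate of convergence under a fourth moment assumption. It is $n^{-1/2}$ in general, and $n^{-1}$ when $f$ depends only on $Y$ and the principal support graphs are strongly connected. More recently, \citet{LP} have studied generalized $U$-statistics by the method of cumulants.

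Zhang's proof splits the statistic into a leading part and a remainder, in a different way for each rate, and applies an exchangeable pair bound. Most of the work lies in three variance estimates (Lemmas 5.4--5.6 there), which are proved by case analyses of how four index tuples can overlap.

Our aim is to obtain the same theorems without these estimates. We apply Stein's method to the whole statistic and treat vertex and edge variables alike, so the degenerate cases have no remainder. All error terms are then bounded by one sum of squares, which involves only \emph{pairs} of graphs and the $L^4$ norms of the corresponding components (Theorem~\ref{thm:general}). An elementary inequality for such pairs (Lemma~\ref{lem:pair}) gives both rates at once. The only result quoted without proof is the standard list of properties of the solution of Stein's equation.

The analytic ideas come from earlier work. Lemma~\ref{lem:stein} is a product space form of Theorem 4.1 of \citet{Zh}, which combines the monotonicity argument of \citet{SZ} with antisymmetric functions as in \citet{Ch}. We reprove it using the trapezoidal rule. Dividing each component by its order amounts to inverting the Ornstein--Uhlenbeck operator, as in \citet{PS22}, and Zhang weights his leading part in a similar way. Identity \eqref{eq:swap} appears in \citet{Do}, and the device of discarding quadruples with an unmatched index is used by \citet{dJ}. The closest relatives of Theorem~\ref{thm:general} are Theorem 4.1 of \citet{PS22}, proved through a calculus of multiple stochastic integrals, and the fourth moment bound of \citet{Do} for components of a single order, which builds on \citet{DP}. Our bound keeps only the norms of the components. This is cruder, but it allows a direct proof and loses nothing in the rates considered here.

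Section 2 states the theorems and Section 3 recalls their use for subgraph counts. Section 4 contains the general bound, and Section 5 deduces the theorems.

\section{Main results}

We begin with the Hoeffding decomposition. Let $Z=(Z_e)_{e\in\cE}$ be a finite family of independent random variables, and let $\E_e$ denote integration over $Z_e$ alone. The operators $\E_e$ are commuting orthogonal projections on $L^2$ and contractions on $L^4$. Hence a square integrable function $F$ of $Z$ is the orthogonal sum of its \emph{components}
\[
F_H=\prod_{e\in H}(I-\E_e)\prod_{e\notin H}\E_e\,F,\qquad H\subset\cE .
\]
The component $F_H$ depends only on $(Z_e)_{e\in H}$, and
\begin{equation}\label{eq:hoeffding}
\E_eF_H=0\quad\text{for } e\in H,\qquad \|F_H\|_4\leq 2^{|H|}\|F\|_4 .
\end{equation}

For generalized $U$-statistics, $\cE$ consists of the one- and two-element subsets of $[n]$, with $Z_{\{i\}}=X_i$ and $Z_{\{i,j\}}=Y_{i,j}$. We regard $H\subset\cE$ as a graph whose vertex set is $V(H)=\bigcup_{e\in H}e$ and whose edges are the two-element members of $H$. Set operations, and the cardinality $|H|$, always refer to $H$ as a subset of $\cE$. Write $v(H)=|V(H)|$.

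For $V(H)\subset[k]$, let $f_H$ be the $H$-component of $f([k])$. This is Zhang's $f_{A,B}$, where $A$ and $B$ list the singletons and the edges in $H$. Put
\[
\tau=\|f([k])\|_4,\qquad
\beta_\ell^2=\sum_{V(H)\subset[k],\ v(H)=\ell}\|f_H\|_2^2\quad(1\leq\ell\leq k).
\]
We assume throughout that $\tau<\infty$ and that $f([k])$ is not almost surely constant. The \emph{principal degree} $d$ is the least $\ell\geq1$ with $\beta_\ell>0$. The \emph{principal support graphs} are the $H$ with $v(H)=d$ and $f_H\neq0$. We estimate
\[
\delta(W)=\sup_{z\in\R}\bigl|\P[W\leq z]-\Phi(z)\bigr|
\qquad\text{for}\qquad
W=\frac{S_{n,k}(f)-\E S_{n,k}(f)}{\sqrt{\Var S_{n,k}(f)}},
\]
where $\Phi$ is the standard normal distribution function.

The first theorem treats $d=1$ with an explicit constant. Let $f_1(X_1)=\E[f([k])\mid X_1]-\E f([k])$ and $\sigma_1=\|f_1(X_1)\|_2$, so that $\beta_1^2=k\sigma_1^2$.

\begin{theorem}\label{thm:one}
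If $\sigma_1>0$, then
\[
\delta(W)\leq\frac{10\,\tau^2}{\sigma_1^2\sqrt n}.
\]
\end{theorem}

\begin{remark}
Theorem 2.1 of \citet{Zh} has $12k$ in place of $10$. For classical $U$-statistics, a similar gain in the dependence on $k$ is due to \citet{PCM}.
\end{remark}

The next two theorems allow degenerate kernels. In both, $C_k$ depends only on $k$.

\begin{theorem}\label{thm:conn}
If every principal support graph of $f$ is connected, then
\[
\delta(W)\leq\frac{C_k\,\tau^2}{\beta_d^2\sqrt n}.
\]
\end{theorem}

A connected graph is \emph{strongly connected} if deleting any one vertex leaves a connected or empty graph. A single edge is an example.

\begin{theorem}\label{thm:strong}
If $f([k])$ is almost surely a function of the variables $Y_{i,j}$ alone, and every principal support graph of $f$ is strongly connected, then
\[
\delta(W)\leq\frac{C_k\,\tau^2}{\beta_d^2\,n}.
\]
\end{theorem}

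\begin{remark}
The constants in Theorems 2.3 and 2.4 of \citet{Zh} depend on $k$, $d$, $\tau$ and $\sigma_{\min}$, the least value of $\|f_H\|_2$ over the principal support graphs. Since $\beta_d\geq\sigma_{\min}$, those theorems follow from the two above.
\end{remark}

\section{Applications}

We recall the main application in \citet{Zh}. Let all $X_i$ and $Y_{i,j}$ be uniform on $[0,1]$, let $\kappa:[0,1]^2\to[0,1]$ be symmetric and measurable, and join $i$ to $j$ when $Y_{i,j}\leq\kappa(X_i,X_j)$. The number of copies of a fixed graph $\Gamma$ on $k$ vertices is a generalized $U$-statistic with a bounded kernel. Theorem~\ref{thm:one} therefore gives the rate $n^{-1/2}$ whenever $\sigma_1>0$.

Suppose now that $\kappa\equiv p\in(0,1)$ and that $\Gamma$ has an edge. The kernel then depends only on $Y$, and its component at the edge $\{1,2\}$ is a positive multiple of $\one\{Y_{1,2}\leq p\}-p$. Thus $d=2$, the principal support graphs are single edges, and Theorem~\ref{thm:strong} gives the rate $n^{-1}$ of \citet{PS20}. This order cannot be improved in general, because the number of edges is binomial and has an atom of mass of order $n^{-1}$.

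\section{A Berry--Esseen bound for Hoeffding decompositions}

\subsection{Berry--Esseen bound}

In this section $Z=(Z_e)_{e\in\cE}$ is any finite independent family, and $W$ is a general function of $Z$. For nonempty $K\subset\cE$, let $\cP_K$ be the set of pairs $(G,H)$ of subsets of $\cE$ such that
\[
G\cap H\neq\emptyset\qquad\text{and}\qquad G\sd H\subset K\subset G\cup H,
\]
where $\sd$ denotes symmetric difference.

\begin{theorem}\label{thm:general}
Suppose that $\E W=0$, $\E W^2=1$, $\E W^4<\infty$, and that $W_H=0$ whenever $|H|>q$. Then
\[
\delta(W)\leq 6q\Bigl(\sum_{K\neq\emptyset}b_K^2\Bigr)^{1/2},
\qquad\text{where}\quad
b_K=\sum_{(G,H)\in\cP_K}\|W_G\|_4\,\|W_H\|_4 .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:general}}

Let $Z'$ be an independent copy of $Z$. For a function $F$ of $(Z,Z')$, let $F^e$ be the result of interchanging $Z_e$ and $Z'_e$, and put
\[
D_eF=\tfrac12(F-F^e).
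\]
The interchanges are commuting involutions that preserve the law of $(Z,Z')$. Hence the $D_e$ are commuting orthogonal projections on $L^2$ and contractions on $L^4$, and $(D_eF)^e=-D_eF$. If $M,F\in L^2$ are functions of $Z$ alone, then $2\E[D_eM\mid Z]=M-\E_eM=\sum_{H\ni e}M_H$, and so
\begin{equation}\label{eq:parts}
2\,\E[D_eM\,D_eF]=2\,\E[F\,D_eM]=\sum_{H\ni e}\E[M_HF].
\end{equation}

\begin{lemma}\label{lem:stein}
Let $W$ and $M$ be square integrable functions of $Z$, and put
\[
L=\sum_H|H|\,M_H,\qquad T=2\sum_eD_eM\,D_eW,\qquad R=2\sum_e|D_eM|\,D_eW .
\]
Then $\E T=\E[LW]$ and
\[
\delta(W)\leq\E|1-T|+\E|R|+\E|W-L| .
\]
\end{lemma}

\begin{proof}
Summing \eqref{eq:parts} over $e$ gives
\begin{equation}\label{eq:parts2}
\E[LF]=2\sum_e\E[D_eM\,D_eF],
\end{equation}
and the choice $F=W$ proves the first claim.

Fix $z\in\R$. By \citet[Lemmas 2.2 and 2.3]{CGS}, Stein's equation
\[
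g'(x)-xg(x)=\one\{x\leq z\}-\Phi(z)
\]
has an absolutely continuous solution, with $g'(z)$ defined by the equation, such that $|g|\leq1$, $|g'|\leq1$, and $xg(x)$ is nondecreasing with values in an interval of length~$1$. For a suitable constant $c$, the nondecreasing function $h(x)=xg(x)+\one\{x>z\}+c$ therefore satisfies $|h|\leq1$ and $|g'(x)-g'(y)|\leq|h(x)-h(y)|$. For $t$ between $x$ and $y$, it follows that
\[
|2g'(t)-g'(x)-g'(y)|\leq|h(t)-h(x)|+|h(t)-h(y)|=|h(x)-h(y)| .
\]
Take $x=W$ and $y=W^e$, integrate over $t$, and divide by $4$. This gives the trapezoidal estimate
\[
\Bigl|D_e\,g(W)-\frac{g'(W)+g'(W^e)}2\,D_eW\Bigr|\leq\frac{h(W)-h(W^e)}2\,D_eW .
\]
Now multiply by $|D_eM|$ and take expectations. The interchange at $e$ fixes $D_eM\,D_eW$ and reverses the sign of $|D_eM|\,D_eW$, so
\[
\bigl|\E[D_eM\,D_e\,g(W)]-\E[g'(W)\,D_eM\,D_eW]\bigr|\leq\E\bigl[h(W)\,|D_eM|\,D_eW\bigr].
\]
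Summing over $e$ and using \eqref{eq:parts2} with $F=g(W)$, we obtain
\[
\bigl|\E[Lg(W)-Tg'(W)]\bigr|\leq\E[h(W)R]\leq\E|R| .
\]
The lemma follows, because Stein's equation gives
\[
\P[W\leq z]-\Phi(z)=\E[(1-T)g'(W)]+\E[Tg'(W)-Lg(W)]+\E[(L-W)g(W)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Lemma~\ref{lem:stein} with $M=\sum_{H\neq\emptyset}W_H/|H|$. Then $L=W$ and $\E T=1$, so that $\delta(W)\leq\sqrt{\Var T}+\|R\|_2$.

We first remove the absolute values from $R$. The variable $R_e=|D_eM|\,D_eW$ satisfies $D_eR_e=R_e$. Since the $D_e$ are self-adjoint and commute,
\begin{equation}\label{eq:swap}
\E[R_eR_{e'}]=\E[D_eR_e\cdot D_{e'}R_{e'}]=\E[D_{e'}R_e\cdot D_eR_{e'}].
\end{equation}
Hence $\E R^2\leq4\sum_{e,e'}\E(D_{e'}R_e)^2$ by the Cauchy--Schwarz inequality. For any functions $A,B$ of $(Z,Z')$,
\[
\bigl|D_{e'}(|A|B)\bigr|\leq|B\,D_{e'}A|+|A^{e'}D_{e'}B|,
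\]
and the last term has the same law as $|A\,D_{e'}B|$. Taking $A=D_eM$ and $B=D_eW$, we arrive at
\[
\delta(W)\leq2\sqrt{J_1}+\sqrt{8(J_2+J_3)},
\]
where
\begin{align*}
J_1&=\sum_{e,e'}\Cov\bigl(D_eM\cdot D_eW,\ D_{e'}M\cdot D_{e'}W\bigr),\\
J_2&=\sum_{e,e'}\E\bigl[(D_{e'}D_eM\cdot D_eW)^2\bigr],\qquad
J_3=\sum_{e,e'}\E\bigl[(D_eM\cdot D_{e'}D_eW)^2\bigr].
\end{align*}
It remains to show that each of these is at most $q^2\sum_{K\neq\emptyset}b_K^2$.

Every summand contains four factors, built from $M,W,M,W$. Expand these into components $M_{H_1},W_{H_2},M_{H_3},W_{H_4}$. The resulting terms have the form $\Cov(\xi_1\xi_2,\xi_3\xi_4)$ in $J_1$, and $\E[\xi_1\xi_2\xi_3\xi_4]$ in $J_2$ and $J_3$. Here $\xi_j$ is obtained from $W_{H_j}$ or $W_{H_j}/|H_j|$ by applying $D_e$, $D_{e'}$ or both. Thus $\xi_j$ depends only on the pairs $(Z_a,Z'_a)$ with $a\in H_j$, it integrates to zero over any one of these pairs, and $\|\xi_j\|_4\leq\|W_{H_j}\|_4$. By the Cauchy--Schwarz inequality, every term is at most $\prod_{j=1}^4\|W_{H_j}\|_4$ in absolute value.

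Consider a nonzero term, and put $K=(H_1\cup H_2)\cap(H_3\cup H_4)$.
\begin{enumerate}
\item[(i)] We have $D_aW_H=0$ unless $a\in H$. Hence $H_1\cap H_2$ and $H_3\cap H_4$ are nonempty, and for given $H_1,\dots,H_4$ there are at most $q^2$ choices of $(e,e')$.
\item[(ii)] The set $K$ is nonempty. In $J_2$ and $J_3$ it contains $e$. In $J_1$, the variables $\xi_1\xi_2$ and $\xi_3\xi_4$ would otherwise be independent.
\item[(iii)] No index $a$ lies in exactly one $H_j$. Otherwise, integrating first over $(Z_a,Z'_a)$ would show that both $\E[\xi_1\xi_2\xi_3\xi_4]$ and $\E[\xi_1\xi_2]\,\E[\xi_3\xi_4]$ vanish. Hence $H_1\sd H_2\subset K$ and $H_3\sd H_4\subset K$.
\end{enumerate}
So $(H_1,H_2)$ and $(H_3,H_4)$ both belong to $\cP_K$, and the terms with a given $K$ contribute at most $q^2b_K^2$.
\end{proof}

\begin{remark}
The terms with $e\neq e'$ in \eqref{eq:swap} need not vanish. For example, $\E[R_1R_2]=1/16$ when $W=Z_1Z_2$ is a product of independent symmetric signs. In the April 2021 version of \citet{Zh}, the proof of Lemma 5.5 treats the corresponding covariances as zero. Here $J_2$ and $J_3$ account for them.
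\end{remark}

\section{Proofs of Theorems \ref{thm:one}, \ref{thm:conn} and \ref{thm:strong}}

We return to the setting of Section 2 and compute the components of $W$. The $H$-component of $f(\alpha)$ vanishes unless $V(H)\subset\alpha$. It is the same for all $\alpha\supset V(H)$, because $f$ is symmetric and permuting the vertices outside $V(H)$ preserves the law of $Z$. We denote it by $f_H$, extending the earlier notation. It is a relabelled copy of a component of $f([k])$.

A given $\ell$-set of vertices lies in a proportion
\[
\rho_\ell=\binom k\ell\Big/\binom n\ell
\]
of all $k$-sets, and $n^{-\ell}\leq\rho_\ell\leq(k/n)^\ell$. Therefore
\[
\binom nk^{-1}\bigl(S_{n,k}(f)-\E S_{n,k}(f)\bigr)=\sum_{1\leq v(H)\leq k}\rho_{v(H)}f_H .
\]
The sum of $\|f_H\|_2^2$ over all $H$ with a given vertex set of size $\ell$ is $\beta_\ell^2/\binom k\ell$. So the right side has variance $s^2=\sum_{\ell=1}^k\rho_\ell\beta_\ell^2$, and
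\begin{equation}\label{eq:components}
W_H=\frac{\rho_{v(H)}}s\,f_H\quad(1\leq v(H)\leq k),\qquad
\sum_{v(H)=\ell}\E W_H^2=\frac{\rho_\ell\beta_\ell^2}{s^2}.
\end{equation}
All other components of $W$ vanish.

\subsection{Proof of Theorem \ref{thm:one}}

The rate is a special case of Theorem~\ref{thm:conn}; the following argument is needed only for the explicit constant. Put $\theta=\tau/\sigma_1$. Since $k\sigma_1^2\leq\sum_\ell\beta_\ell^2\leq\tau^2$, we have $\theta^2\geq k$. The claim is therefore trivial unless $n\geq2k$, which we assume.

Apply Lemma~\ref{lem:stein} with $M=(\rho_1/s)\sum_if_1(X_i)$. Then $L=M$, and only the operators $D_i=D_{\{i\}}$ contribute to $T$ and $R$. Since $s^2\geq k^2\sigma_1^2/n$ and $D_1f_1(X_1)=D_1\E[f([k])\mid X_1]$, we have
\[
\|D_iL\|_4\leq\rho_1\tau/s\leq\theta/\sqrt n .
\]
The difference $U=W-L$ is the sum of the $W_H$ with $v(H)\geq2$. For $\ell\geq2$ we have $\ell\rho_\ell\leq2(k/n)^2$, so \eqref{eq:parts} and \eqref{eq:components} give
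\[
\max\Bigl\{\E U^2,\ \sum_i\E(D_iU)^2\Bigr\}\leq\sum_{\ell=2}^k\frac{\ell\rho_\ell\beta_\ell^2}{2s^2}\leq\frac{\theta^2}n .
\]
Replacing $D_iW$ by $D_iL$ thus changes each of $T$ and $R$, in $L^1$, by at most $2\sum_i\E|D_iL\,D_iU|\leq2\theta^2/\sqrt n$. The resulting variables $2\sum_i(D_iL)^2$ and $2\sum_i|D_iL|D_iL$ are sums of independent terms. Their means are $\E L^2=1-\E U^2$ and $0$, and each has standard deviation at most $2\theta^2/\sqrt n$. Hence
\[
\delta(W)\leq\frac{8\theta^2}{\sqrt n}+\E U^2+\E|U|\leq\frac{10\,\theta^2}{\sqrt n},
\]
as claimed. \qed

\subsection{Proof of Theorems \ref{thm:conn} and \ref{thm:strong}}

Let $r=1$ for Theorem~\ref{thm:conn} and $r=2$ for Theorem~\ref{thm:strong}. Call $H$ \emph{active} if $W_H\neq0$. By \eqref{eq:components}, the hypotheses of either theorem imply the following.
\begin{enumerate}
\item[(a)] If $H$ is active, then $d\leq v(H)\leq k$, and every $e\in H$ has at least $r$ vertices.
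\item[(b)] If $H$ is active and $v(H)=d$, then deleting fewer than $r$ vertices from $H$ leaves a connected graph.
\end{enumerate}

\begin{lemma}\label{lem:pair}
Let $K\neq\emptyset$, let $(G,H)\in\cP_K$ with $G$ and $H$ active, and put $P=V(G)\cap V(H)$. Then
\[
v(K)\geq2(d-|P|)+r .
\]
\end{lemma}

\begin{proof}
Both $K$ and $G\cap H$ are nonempty subsets of $G\cup H$, so (a) gives $v(K)\geq r$ and $|P|\geq r$. In particular, we may assume that $|P|<d$.

Since $G\sd H\subset K$, the set $V(K)$ contains all $v(G)+v(H)-2|P|$ vertices of $G\cup H$ outside $P$. This is enough if $v(G)$ and $v(H)$ both exceed $d$. Otherwise, say, $v(G)=d$, and it suffices to find $r$ vertices of $K$ inside $P$.

Let $N$ be the set of vertices of $P$ that are joined by an edge of $G$ to $V(G)\setminus P$. Such an edge is not in $H$, so it is in $K$, and therefore $N\subset V(K)$. If $|N|<r$, then $P\setminus N$ and $V(G)\setminus P$ are both nonempty and no edge of $G$ joins them, contrary to (b). Hence $|N|\geq r$.
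\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:conn} and \ref{thm:strong}]
Now put $\theta=\tau/\beta_d$, and let $C$ denote constants depending only on $k$. Since $s^2\geq n^{-d}\beta_d^2$, it follows from \eqref{eq:hoeffding} and \eqref{eq:components} that
\[
\|W_H\|_4\leq C\theta\,n^{d/2-v(H)} .
\]
Fix $K\neq\emptyset$ and let $m=v(K)$. Let $(G,H)\in\cP_K$ be a pair of active sets, and write $u=v(G\cup H)$, so that $m\leq u\leq2k$. As $v(G)+v(H)=u+|P|$, Lemma~\ref{lem:pair} gives
\[
\|W_G\|_4\,\|W_H\|_4\leq C\theta^2n^{d-|P|-u}\leq C\theta^2n^{(m-r)/2-u}.
\]
For each $u$ there are at most $Cn^{u-m}$ such pairs, because $V(G\cup H)$ contains $V(K)$. Hence
\[
b_K\leq C\theta^2n^{-(m+r)/2},
\]
and $b_K=0$ if $m>2k$. For each $m\leq2k$ there are at most $Cn^m$ sets $K$ with $v(K)=m$. Therefore $\sum_{K\neq\emptyset}b_K^2\leq C\theta^4n^{-r}$, and Theorem~\ref{thm:general} with $q=k(k+1)/2$ yields
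\[
\delta(W)\leq C\theta^2n^{-r/2}.\qedhere
\]
\end{proof}

\end{document}
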